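\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\hl}{\widehat{\ell}}
\newcommand{\hH}{\widehat{H}}

\title[Sharp Liouville theorems along ancient super Ricci flow]{Sharp Liouville theorems for heat equation\\ along ancient super Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Liouville theorems with optimal growth for the heat equation along complete ancient super Ricci flow. Growth is measured by Perelman's reduced distance. The only further hypothesis is a lower bound for the trace of the derivative of the metric in backward time $\tau$, which every complete ancient Ricci flow satisfies. The critical rate in time is exponential for positive solutions, and $\sqrt{\tau\log\log\tau}$ for solutions of arbitrary sign.
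\end{abstract}

\maketitle

\section{Background}

This paper improves the Liouville theorem of Kunikawa-Sakurai \cite{KS1}. We remove three of its four geometric assumptions, weaken the fourth, and find the optimal growth conditions (see Theorems \ref{thm:main} and \ref{thm:sharp} below). We begin with the setting and the earlier results.

\subsection{Ancient super Ricci flow}

Following McCann-Topping \cite{MT}, a family of Riemannian metrics with $\partial_t g\geq -2\ric$ is called a \textit{super Ricci flow}. It is \textit{ancient} if it is defined for all $t\leq 0$. Ricci flows and static metrics of non-negative Ricci curvature are the basic examples. We use the parameter $\tau:=-t$, and write
\[
h:=\frac12\partial_\tau g,\qquad H:=\tr h,\qquad \Box:=\Delta+\partial_\tau .
\]
An ancient super Ricci flow then becomes a \textit{backward super Ricci flow} $(M,g(\tau))_{\tau\in[0,\infty)}$, that is, a family with $\ric\geq h$. The heat equation becomes $\Box u=0$. By a \textit{solution} we mean a smooth solution to this equation on $M\times[0,\infty)$.

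Throughout, $M$ is a connected $n$-manifold without boundary, $g$ is smooth in space and time, and the flow is called \textit{complete} if every $g(\tau)$ is complete. The distance, balls and volume measure of $g(\tau)$ are denoted by $d_\tau$, $B_\tau(x,r)$ and $v_\tau$. We fix a point $x_0\in M$. The growth condition $F\leq o(G)$ means that for each $\epsilon>0$ there is $C_\epsilon$ with $F\leq \epsilon G+C_\epsilon$ on $M\times(0,\infty)$.

\subsection{Liouville theorems for ancient solutions}

For static metrics, the model result is the following.

\begin{thm}[Souplet-Zhang \cite{SZ}]\label{thm:SZ}
Let $(M,g)$ be complete with $\ric\geq0$, and let $d$ be the distance from $x_0$. A positive solution with $\log u\leq o(d+\sqrt\tau)$ is constant. So is a solution with $|u|\leq o(d+\sqrt\tau)$.
\end{thm}

Mosconi \cite{Mo} showed that in the first assertion it suffices to assume $\log u\leq o(d)$ on one time slice. Along backward super Ricci flow, Guo-Philipowski-Thalmaier \cite{GPT} proved, under integrability assumptions, that a positive solution whose entropy grows sublinearly is constant.

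Kunikawa-Sakurai \cite{KS1} obtained pointwise conditions from the \textit{reduced distance} of Perelman \cite{P}, which is given by
\begin{equation}\label{eq:ell}
\ell(x,\tau):=\frac{L(x,\tau)}{2\sqrt\tau},\qquad
L(x,\tau):=\inf_\gamma\int_0^\tau\sqrt t\,\left(H+|\gamma'|_{g(t)}^2\right)dt .
\end{equation}
Here $\gamma$ ranges over piecewise smooth curves with $\gamma(0)=x_0$ and $\gamma(\tau)=x$. We put
\[
\fd(x,\tau):=\sqrt{4\tau\max\{\ell(x,\tau),0\}} .
\]
If $H\geq 0$, then $\ell\geq0$ and this is the function used in \cite{KS1}. For a static metric it equals $d$.

\begin{thm}[Kunikawa-Sakurai \cite{KS1}]\label{thm:KS}
Let $(M,g(\tau))_{\tau\in[0,\infty)}$ be a complete backward super Ricci flow. Suppose that the following hold for all vector fields $V$:
\begin{enumerate}
\item[(a)] on each bounded time interval, $h\geq -cg$ for some constant $c$;
\item[(b)] $-\partial_\tau H-\Delta H-2|h|^2+4\Div h(V)-2g(\nabla H,V)+2(\ric-h)(V,V)\geq0$;
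\item[(c)] $-\partial_\tau H-2g(\nabla H,V)+2h(V,V)\geq0$;
\item[(d)] $H\geq0$.
\end{enumerate}
Then a positive solution with $\log u\leq o(\fd+\sqrt\tau)$ is constant. So is a solution with $|u|\leq o(\fd+\sqrt\tau)$.
\end{thm}

Conditions (a), (b) and (c) are known as admissibility, non-negativity of the M\"uller quantity, and the trace Harnack inequality. In \cite{KS1} they are verified for Ricci flows with bounded, non-negative curvature operator. The method was extended to harmonic map heat flow in \cite{KS2}.

\section{Main results}

\subsection{Liouville theorems via reduced geometry}

We set
\[
\omega(\tau):=\sqrt{\tau\log\log(\tau+e^e)}\ \geq\sqrt\tau .
\]
Our main theorem needs none of (a), (b) and (c).

\begin{thm}\label{thm:main}
Let $(M,g(\tau))_{\tau\in[0,\infty)}$ be a complete backward super Ricci flow such that
\begin{equation}\label{eq:H}
H\geq-\frac{\Lambda}{1+\tau}
\end{equation}
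for some constant $\Lambda\geq0$.
\begin{enumerate}
\item A positive solution with $\log u\leq o(\fd+\tau)$ is constant. More generally, it is enough that
\[
\log u-\theta\,\frac{\fd^2}{4\tau}\leq o(\tau)\qquad\text{for some }\theta\in(0,1/2).
\]
\item A solution with $|u|\leq o(\fd+\omega(\tau))$ is constant.
\end{enumerate}
\end{thm}

The first condition in (1) implies the second because $\fd\leq \fd^2/4\tau+\tau$.

For Ricci flow, $H$ is the scalar curvature. Chen \cite{C} proved that it is non-negative on every complete ancient Ricci flow. Hence no curvature assumption is left in that case.

\begin{cor}\label{cor:RF}
Both conclusions of Theorem \ref{thm:main} hold on every complete ancient Ricci flow.
\end{cor}

The solutions $e^{x-\tau}$ and $x$ on $\mathbb R$ show that $o(\fd)$ cannot be replaced by $O(\fd)$. The next theorem shows that the rates in time are optimal as well, that $1/2$ cannot be increased, and that \eqref{eq:H} cannot be omitted.

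\begin{thm}\label{thm:sharp}
There are non-constant solutions with the following properties:
\begin{enumerate}
\item $0<u\leq e^\tau$, on the cigar soliton;
\item $u>0$ and $\log u\leq\theta\fd^2/4\tau+C$, for any given $\theta>1/2$, on a complete backward super Ricci flow satisfying \eqref{eq:H} for some $\Lambda$;
\item $|u|\leq C(1+\omega(\tau))$, on a backward super Ricci flow on $S^2$ with $h\geq0$;
\item $|u|\leq o(\fd+\omega(\tau))$, on a backward super Ricci flow on $S^2\times S^2$.
\end{enumerate}
\end{thm}

One can still dispense with \eqref{eq:H} by measuring growth differently. For $0\leq s<\tau$, let $K(x,s;y,\tau)$ be the minimal heat kernel, so that
\[
\Box_{x,s}K=0,\qquad \partial_\tau K=\Delta_yK-HK .
\]
Put $\nu_{x,s;\tau}:=K(x,s;\cdot,\tau)\,v_\tau$ and
\[
\fr(x,\tau):=\int_M d_\tau(x,y)\,d\nu_{x_0,0;\tau}(y).
\]
Up to an error $O(\sqrt\tau)$, this is the distance from an $H_n$-center of $(x_0,0)$ in the sense of Bamler \cite{B}. In the static case it is $d+O(\sqrt\tau)$.

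\begin{thm}\label{thm:center}
On every complete backward super Ricci flow $(M,g(\tau))_{\tau\in[0,\infty)}$, both conclusions of Theorem \ref{thm:main} hold with $\fr$ in place of $\fd$. In this version any $\theta\in(0,1)$ is allowed.
\end{thm}

\subsection{Concentration estimates}

Theorem \ref{thm:main} rests on an integral estimate for reduced distance. For a probability measure $\nu$, write
\[
\Ent_\nu(\varphi):=\int\varphi\log\varphi\,d\nu-\int\varphi\,d\nu\,\log\int\varphi\,d\nu .
\]
Let $s>0$, let $B$ be a geodesic ball of $g(s)$, and let $\nu_s$ be the normalized restriction of $v_s$ to $B$. Suppose that
\begin{equation}\label{eq:test}
\Ent_{\nu_s}(\varphi)\leq s\int\frac{|\nabla\varphi|^2}{\varphi}\,d\nu_s
\end{equation}
for all smooth positive $\varphi$. We then call the family
\[
\nu_\tau:=\int\nu_{x,s;\tau}\,d\nu_s(x),\qquad\tau> s,
\]
a \textit{test flow}. Every sufficiently small ball about a given point satisfies \eqref{eq:test}. Indeed, a Euclidean ball of radius $r$ satisfies a logarithmic Sobolev inequality with constant $C_nr^2$, and such inequalities are stable under bounded changes of the metric and the density (see \cite{BGL}).

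\begin{thm}\label{thm:conc}
Let $(M,g(\tau))_{\tau\in[0,\infty)}$ be a complete backward super Ricci flow satisfying \eqref{eq:H}. For a test flow $(\nu_\tau)_{\tau\geq s}$ and $\theta\in(0,1/2)$, put
\[
\kappa(\tau):=\log\int_M\exp\left(\theta\,\frac{\fd^2}{4\tau}\right)d\nu_\tau .
\]
Then there is a constant $C$ such that for all $T> s$,
\begin{equation}\label{eq:kappa}
\kappa(T)+\int_s^T\kappa(\tau)\,\frac{d\tau}{\tau}\leq C\log(2+T).
\end{equation}
\end{thm}

Thus $\fd/\sqrt\tau$ has Gaussian tails, and $\kappa$ is bounded on average in the variable $\log\tau$.

\section{Heat kernel and volume growth}\label{sec:heat}

In Sections \ref{sec:heat}--\ref{sec:proof}, $(M,g(\tau))_{\tau\in[0,\infty)}$ is a complete backward super Ricci flow. Condition \eqref{eq:H} is assumed only where we say so.

\subsection{Basics of heat kernel}

Write $P_{s,\tau}\varphi(x):=\int\varphi\,d\nu_{x,s;\tau}$. The kernel $K$ is the increasing limit of the Dirichlet kernels of an exhaustion of $M$. By the maximum principle,
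\begin{equation}\label{eq:min}
w\geq0,\ \ \Box w\leq0\quad\Longrightarrow\quad P_{s,\tau}w(\cdot,\tau)\leq w(\cdot,s).
\end{equation}
We use the following results of Kuwada-Philipowski (Theorem 1 in \cite{KP}) and Cheng (Subsection 3.2 in \cite{Ch}). They require only completeness and $\ric\geq h$.

\begin{prop}[\cite{KP}, \cite{Ch}]\label{prop:P}
Let $P=P_{s,\tau}$ and $\sigma=\tau-s$. Then $P1=1$. For every smooth positive $\varphi$ that is constant outside a compact set,
\begin{gather}
|\nabla P\varphi|\leq P|\nabla\varphi|,\label{eq:grad}\\
2\sigma|\nabla P\varphi|^2\leq P(\varphi^2)-(P\varphi)^2,\label{eq:revP}\\
\sigma\frac{|\nabla P\varphi|^2}{P\varphi}\leq P(\varphi\log\varphi)-P\varphi\log P\varphi\leq\sigma P\left(\frac{|\nabla\varphi|^2}{\varphi}\right).\label{eq:LS}
\end{gather}
\end{prop}

Adding a constant, we see that \eqref{eq:grad} and \eqref{eq:revP} hold for all $\varphi\in C_c^\infty(M)$.

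The next lemma is due to Bamler (Section 3 in \cite{B}) and Perelman (Lemma 8.3 in \cite{P}). We recall the proof to show that no global curvature bound enters. Put $c_n:=(n-1)\pi^2/2+4$.

\begin{lem}\label{lem:dist}
For $x,x'\in M$ and $s<\tau$,
\begin{equation}\label{eq:var}
\iint d_\tau^2\,d\nu_{x,s;\tau}\,d\nu_{x',s;\tau}\leq d_s(x,x')^2+c_n(\tau-s).
\end{equation}
For each $T>0$, there are a constant $C$ and compactly supported Lipschitz functions $\eta_j:M\times[0,T]\to[0,1]$ that increase to $1$ and satisfy
\begin{equation}\label{eq:cutoff}
|\nabla\eta_j|^2\leq Cj^{-2}\eta_j,\qquad\Box\eta_j\geq-Cj^{-2}
\end{equation}
in the sense of distributions.
\end{lem}

\begin{proof}
Let $\gamma:[0,d]\to M$ be a unit speed minimal $g(\tau)$-geodesic from $x$ to $y$. If $\phi(0)=0$ and $\phi(d)=1$, the variation formulas give, in the barrier sense,
\[
\Delta_yd_\tau\leq\int_0^d\left((n-1)\phi'^2-\phi^2\ric(\gamma',\gamma')\right)dt,\qquad
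\partial_\tau d_\tau\leq\int_0^dh(\gamma',\gamma')\,dt .
\]
Take $\phi=\sin(\pi t/2d)$, and use $\cos(\pi t/2d)$ in the corresponding bound for $\Delta_x$. Since $h\leq\ric$, we get $(\partial_\tau+\Delta_x+\Delta_y)d_\tau^2\leq c_n$. On the diagonal the left hand side is $4n\leq c_n$. Now \eqref{eq:var} follows from \eqref{eq:min} on $M\times M$, applied to $d_t^2+c_n(\tau-t)$.

Next let $d=d_\tau(x_0,\cdot)$. This function is locally Lipschitz and proper on $M\times[0,T]$, because metrics at nearby times are uniformly close on each closed ball. Taking $\phi=\min\{t/\min\{d,1\},1\}$ gives
\[
\Box d\leq\frac{n-1}{\min\{d,1\}}+\sup_{\{d\leq1,\ \tau\leq T\}}|\ric| .
\]
So for large $C'$, the function $r:=\sqrt{1+d^2}+C'(T-\tau)$ satisfies $|\nabla r|\leq1$ and $\Box r\leq0$ in the barrier sense, and hence in distributions. Put $\eta_j:=\chi(r/j)^2$, where $\chi$ is smooth and non-increasing, $\chi=1$ on $[0,1]$, and $\chi=0$ on $[2,\infty)$.
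\end{proof}

Test flows inherit the concentration properties of heat kernel measures (cf. \cite{HN}).

\begin{lem}\label{lem:test}
Let $(\nu_\tau)_{\tau\geq s}$ be a test flow. For $\tau>s$ and locally Lipschitz functions $0<\varphi\in L^1(\nu_\tau)$ and $\psi\in L^2(\nu_\tau)$,
\begin{equation}\label{eq:LSI}
\Ent_{\nu_\tau}(\varphi)\leq\tau\int\frac{|\nabla\varphi|^2}{\varphi}\,d\nu_\tau,\qquad
\Var_{\nu_\tau}(\psi)\leq2\tau\int|\nabla\psi|^2\,d\nu_\tau .
\end{equation}
Moreover, for every $\theta\in(0,1)$,
\begin{equation}\label{eq:gauss}
\sup_{\tau>s}\int\exp\left(\theta\,\frac{\fr^2}{4\tau}\right)d\nu_\tau<\infty .
\end{equation}
\end{lem}

\begin{proof}
For $\varphi$ and $P$ as in Proposition \ref{prop:P},
\[
\Ent_{\nu_\tau}(\varphi)=\int\left(P(\varphi\log\varphi)-P\varphi\log P\varphi\right)d\nu_s+\Ent_{\nu_s}(P\varphi).
\]
By \eqref{eq:grad} and the Cauchy-Schwarz inequality, $|\nabla P\varphi|^2/P\varphi\leq P(|\nabla\varphi|^2/\varphi)$. Hence \eqref{eq:LS} and \eqref{eq:test} give the first inequality in \eqref{eq:LSI}. The second is its linearization. Both extend by approximation, since $g(\tau)$ is complete.

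The function $\fr(\cdot,\tau)$ is $1$-Lipschitz. By \eqref{eq:var}, the measure $\nu_{x_0,0;s}$ has finite second moment, and
\[
\left(\int\fr\,d\nu_\tau\right)^2\leq\iint d_s^2\,d\nu_s\,d\nu_{x_0,0;s}+c_n(\tau-s)\leq C^2\tau .
\]
Herbst's argument (see \cite{BGL}) turns \eqref{eq:LSI} into $\nu_\tau(\fr\geq C\sqrt\tau+t)\leq e^{-t^2/4\tau}$ for $t\geq0$. This implies \eqref{eq:gauss}.
\end{proof}

\subsection{Volume growth}

We first bound the entropy of the heat kernel from above. Perelman's monotonicity formula is not available without condition (b). We therefore differentiate in the base point, as Bamler does in Sections 4 and 5 of \cite{B}.

\begin{lem}\label{lem:entropy}
Let $0\leq s<T$, and let $\zeta\in C_c^\infty(M)$ with $0\leq\zeta\leq1$. Then $K=K(x,s;\cdot,T)$ satisfies
\[
-\int\zeta K\log K\,dv_T\leq\frac n2\log(T-s)\int\zeta K\,dv_T+C_n+T\sup|\nabla\zeta|_{g(T)}^2 ,
\]
where $C_n$ depends only on $n$.
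\end{lem}

\begin{proof}
For $\tau<T$, put $\sigma=T-\tau$, $K=K(x,\tau;y,T)$ and $k=\log K$. Derivatives are taken in $(x,\tau)$, and integrals against $dv_T(y)$. Define the smooth functions
\[
U:=\int\zeta K,\qquad I:=\int\zeta K|\nabla k|^2,\qquad W:=\sigma I-\int\zeta Kk-\frac n2U\log\sigma .
\]
We have $\Box(Kk)=K|\nabla k|^2$. The Bochner formula and $\ric\geq h$ give
\[
\Box\left(K|\nabla k|^2\right)\geq2K|\nabla^2k|^2,\qquad\Box|\nabla U|^2\geq\frac2n(\Delta U)^2 .
\]
Since $2\sigma|\nabla^2k|^2\geq-2\Delta k-n/2\sigma$ and $K\Delta k=\Delta K-K|\nabla k|^2$,
\[
\Box W=\sigma\Box I-2I+\frac{n}{2\sigma}U\geq-2\Delta U .
\]
It follows that
\[
Z:=W+T|\nabla U|^2+\frac{n\tau}{2T}\qquad\text{satisfies}\qquad\Box Z\geq0 .
\]

We now bound $Z$ from above. By duality, \eqref{eq:revP} gives $\int K(\partial_ek)^2\leq1/2\sigma$ for each unit vector $e$ at $x$. Hence $\sigma I\leq n/2$. By \eqref{eq:var}, there is $z\in M$ such that $\psi:=d_T(z,\cdot)^2/\sigma$ satisfies $\int K\psi\leq c_n$. The inequality $a\log(b/a)\leq b$ yields
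\[
-K\log\left(\sigma^{n/2}K\right)\leq\sigma^{-n/2}e^{-\psi}+K\psi .
\]
Together with \eqref{eq:grad}, these estimates give
\[
Z\leq n+c_n+\Theta(\sigma)+T\sup|\nabla\zeta|^2,\qquad
\Theta(\sigma):=\sup_{z\in M}\sigma^{-n/2}\int\zeta e^{-d_T(z,\cdot)^2/\sigma}.
\]
As $\zeta$ has compact support, $\Theta$ is bounded on $(0,T]$ and $\limsup_{\sigma\to0}\Theta(\sigma)\leq\pi^{n/2}$.

Applying \eqref{eq:min} to $\sup Z-Z$ and using $P1=1$, we get $Z(x,s)\leq\sup_MZ(\cdot,\tau)$ for $s<\tau<T$. Let $\tau\to T$, and discard the non-negative terms of $Z(x,s)$ that do not appear in the statement.
\end{proof}

For compact Ricci flows, volume bounds of the following type are due to Zhang \cite{Z} and Bamler (Section 8 in \cite{B}).

\begin{prop}\label{prop:volume}
Assume \eqref{eq:H}. Then for all $x\in M$, $s\geq0$ and $r>0$,
\[
v_s(B_s(x,r))\leq C_nr^n\left(\frac{1+s+r^2}{1+s}\right)^\Lambda .
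\]
\end{prop}

\begin{proof}
Put $B=B_s(x,r)$, $T=s+r^2$ and $K=K(x,s;\cdot,T)$. Let $\overline K$ be the average of $K(x',s;\cdot,T)$ over $x'\in B$. The maximum principle for the Dirichlet approximations and \eqref{eq:H} give
\[
\overline K\leq A:=\frac1{v_s(B)}\left(\frac{1+T}{1+s}\right)^\Lambda .
\]
If $0<\varphi\leq1$, the first inequality in \eqref{eq:LS} shows that $\sqrt{-\log P_{s,T}\varphi}$ is $(2r)^{-1}$-Lipschitz. By approximation, $\nu_{x,s;T}(E)^2\leq2\nu_{x',s;T}(E)$ for all Borel sets $E$ and all $x'\in B$. Average over $x'$, and take $E=\{K>e^t\overline K\}$. This gives $\nu_{x,s;T}(E)^2\leq2e^{-t}$. So for $\zeta$ as in Lemma \ref{lem:entropy},
\[
\int\zeta K\log\frac KA\,dv_T\leq\int\zeta K\log\frac K{\overline K}\,dv_T\leq\int_0^\infty\sqrt2\,e^{-t/2}\,dt\leq3 .
\]
Add the inequality of Lemma \ref{lem:entropy}. By completeness we can let $\zeta\to1$ with $\sup|\nabla\zeta|\to0$. We obtain $-\log A\leq n\log r+C_n+3$, which is the assertion.
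\end{proof}

\section{Reduced geometry}\label{sec:reduced}

Here we prove Theorem \ref{thm:conc}. We assume \eqref{eq:H}, and set
\[
\hH:=H+\frac{\Lambda}{1+\tau}\geq0,\qquad m_\tau:=(1+\tau)^\Lambda v_\tau .
\]
Then $\partial_\tau m_\tau=\hH m_\tau$. Define $\widehat L$ and $\hl$ by \eqref{eq:ell} with $\hH$ in place of $H$. Clearly $\hl\geq\fd^2/4\tau$.

\subsection{Hamilton-Jacobi inequality}

We need only the following first order property of reduced distance (cf. Section 7 in \cite{P}). It does not require minimizing curves to exist.

\begin{lem}\label{lem:HJ}
The function $\hl$ is locally Lipschitz on $M\times(0,\infty)$, and almost everywhere
\[
2\partial_\tau\hl+|\nabla\hl|^2+\frac{\hl}{\tau}\leq\hH .
\]
\end{lem}

\begin{proof}
Fix a point of $M\times(0,\infty)$ and a coordinate ball around its spatial position. Let $(x,\tau)$ and $(x',\tau')$ lie in a small neighborhood of this point. There $\widehat L$ is bounded. Since $\hH\geq0$, a curve $\gamma$ ending at $(x,\tau)$ with action at most $\widehat L(x,\tau)+1$ satisfies $\int_{\tau/2}^\tau|\gamma'|^2\leq C$. Hence $\gamma([\tau-\delta,\tau])$ lies in the concentric ball of half the radius, for a uniform $\delta>0$. Replace this piece by
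\[
t\mapsto\gamma(t)+\frac{t-\tau+\delta}{\delta}(x'-x),
\]
reparametrized affinely over $[\tau-\delta,\tau']$. The action changes by at most $C(|x-x'|+|\tau-\tau'|)$. Thus $\widehat L$ is locally Lipschitz.

At a point of differentiability, we prolong almost minimizing curves with velocity $V$ and obtain
\[
\partial_\tau\widehat L+g(\nabla\widehat L,V)\leq\sqrt\tau\,(\hH+|V|^2).
\]
Take $V=\nabla\hl$.
\end{proof}

\subsection{Key estimates}

Fix a test flow, and write $\nu_\tau=\rho\,m_\tau$. For $\tau>s$, the density $\rho$ is smooth and satisfies
\[
\partial_\tau\rho=\Delta\rho-\hH\rho,\qquad0<\rho\leq A:=\frac1{m_s(B)} .
\]
For $p>0$, we consider the R\'enyi entropy
\[
R_p(\tau):=\frac{\log N_p(\tau)}{1-p},\qquad N_p(\tau):=\int\rho^p\,dm_\tau ,
\]
defined at $p=1$ by continuity. By H\"older's inequality, $R_p$ is non-increasing in $p$. Also $R_p\geq-\log A$.

\begin{lem}\label{lem:Renyi}
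For each $q\in(0,1)$, there is $C$ such that for all $T>s$,
\[
R_q(T)\leq C\log(2+T),\qquad\int_s^T(R_q-R_2)\,\frac{d\tau}\tau\leq C\log(2+T).
\]
\end{lem}

\begin{proof}
The set $\{\fr(\cdot,\tau)\leq k\sqrt\tau\}$ has diameter at most $2k\sqrt\tau$. By Proposition \ref{prop:volume}, its $m_\tau$-measure is at most $C(k^2\tau)^{n/2+\Lambda}$ for $k\geq1$ and $\tau>s$. With $\psi=\fr^2/8\tau$, H\"older's inequality and \eqref{eq:gauss} give
\[
N_q\leq\left(\int e^\psi d\nu_\tau\right)^q\left(\int e^{-q\psi/(1-q)}dm_\tau\right)^{1-q}\leq C\tau^{(1-q)(n/2+\Lambda)} .
\]
This proves the first estimate. In particular, every $N_p$ is bounded on bounded time intervals, and $R_p(\tau)$ is smooth in $p>0$.

Let $F\geq0$ be smooth and concave on $(0,A]$. Then $F(t)\geq tF'(t)$. Since $\hH\geq0$,
\[
\partial_\tau\left(F(\rho)\,m_\tau\right)\geq\left(\Delta F(\rho)-F''(\rho)|\nabla\rho|^2\right)m_\tau .
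\]
We take $F(t)=t^p$ if $p<1$, and $F(t)=A^{p-1}t-t^p$ if $p>1$. Multiply by the cut-off function $\eta_j$, and integrate over $M\times[a,b]$ with $s<a<b$. The term containing $\Box\eta_j$ is at least $-Cj^{-2}\int_a^b\!\int F(\rho)\,dm_\tau\,d\tau$, which tends to zero. As $N_1=1$, in both cases we obtain
\[
\frac{N_p(b)-N_p(a)}{1-p}\geq p\int_a^b\!\!\int\rho^{p-2}|\nabla\rho|^2\,dm_\tau\,d\tau .
\]
Hence $R_p$ is non-decreasing in $\tau$.

On the other hand, $\Ent_{\nu_\tau}(\rho^{p-1})=-(1-p)^2N_p\,\partial_pR_p$. So \eqref{eq:LSI} shows that, for each $p\neq1$ and almost every $\tau$,
\[
-\partial_pR_p\leq\frac\tau{N_p}\int\rho^{p-2}|\nabla\rho|^2\,dm_\tau\leq\frac\tau p\,\partial_\tau R_p .
\]
Integrating against $d\tau/\tau$, and then over $p\in[q,2]$, we find
\[
\int_s^T(R_q-R_2)\,\frac{d\tau}\tau\leq\left(R_q(T)+\log A\right)\log\frac2q .
\]
The second estimate now follows from the first.
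\end{proof}

The next lemma adapts the integral maximum principle (see \cite{G}) to reduced distance. The term $\hl/\tau$ in Lemma \ref{lem:HJ} supplies an additional decay.

\begin{lem}\label{lem:weighted}
The function $\mathcal E(\tau):=\int\rho^2e^{\hl}\,dm_\tau$ is finite and non-increasing on $[s,\infty)$. Moreover,
\[
\int_s^T\left(\log\mathcal E+R_2\right)\frac{d\tau}\tau\leq2\log\mathcal E(s)+2R_2(T).
\]
\end{lem}

\begin{proof}
Since $B$ is bounded, $\mathcal E(s)<\infty$. Let $\rho_j$ be the Dirichlet approximations of $\rho$ on a smooth exhaustion of $M$. Integration by parts, Lemma \ref{lem:HJ} and $\hH\geq0$ give
\begin{align*}
\frac d{d\tau}\int\rho_j^2e^{\hl}dm_\tau
&=\int\left(-2|\nabla\rho_j|^2-2\rho_j\,g(\nabla\rho_j,\nabla\hl)+(\partial_\tau\hl-\hH)\rho_j^2\right)e^{\hl}dm_\tau\\
&\leq\int\left(\tfrac12|\nabla\hl|^2+\partial_\tau\hl-\hH\right)\rho_j^2e^{\hl}dm_\tau
\leq-\frac1{2\tau}\int\hl\,\rho_j^2e^{\hl}dm_\tau .
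\end{align*}
By monotone convergence, for $s\leq a<b$,
\[
\mathcal E(b)+\int_a^b\frac1{2\tau}\int\hl\,\rho^2e^{\hl}\,dm_\tau\,d\tau\leq\mathcal E(a).
\]
Put $y:=\log\mathcal E+R_2=\log(\mathcal E/N_2)\geq0$. Jensen's inequality for $t\log t$ and the probability measure $\rho^2m_\tau/N_2$ shows that the inner integral is at least $y\,\mathcal E$. Thus $(\log\mathcal E)'\leq-y/2\tau$ almost everywhere. Integrate this, and use $-\log\mathcal E(T)\leq R_2(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conc}]
Put $q:=(1-2\theta)/(1-\theta)\in(0,1)$, so that $(1-q)(1-\theta)=\theta$. By H\"older's inequality,
\[
\int e^{\theta\hl}d\nu_\tau=\int\left(\rho^2e^{\hl}\right)^\theta\rho^{1-2\theta}\,dm_\tau\leq\mathcal E^\theta N_q^{1-\theta}.
\]
Therefore
\[
\kappa\leq\theta\left(\log\mathcal E+R_q\right)=\theta\left(\log\mathcal E+R_2\right)+\theta\left(R_q-R_2\right).
\]
Now \eqref{eq:kappa} follows from Lemmas \ref{lem:Renyi} and \ref{lem:weighted}.
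\end{proof}

\section{Proof of main results}\label{sec:proof}

\subsection{Cut-off arguments}

Fix a test flow $(\nu_\tau)_{\tau\geq s}$. We call a function $w\geq0$ \textit{integrable} if $\int_s^T\!\int w\,d\nu_\tau\,d\tau<\infty$ for every $T>s$.

\begin{lem}\label{lem:sub}
Let $w\geq0$ be smooth and integrable. Suppose that $\Box w\geq0$ and $|\nabla w|^2\leq C_0\,w\,\Box w$ for some constant $C_0$. Then for $s\leq a<b$,
\[
\int w\,d\nu_a+\int_a^b\!\!\int\Box w\,d\nu_\tau\,d\tau\leq\int w\,d\nu_b<\infty .
\]
\end{lem}

\begin{proof}
By \eqref{eq:cutoff} and Young's inequality,
\[
\Box(\eta_jw)\geq\left(1-j^{-1}\right)\eta_j\Box w-Cj^{-1}w .
\]
The integral of the left hand side against $d\nu_\tau\,d\tau$ over $M\times[a,b]$ equals $\int\eta_jw\,d\nu_b-\int\eta_jw\,d\nu_a$. Letting $j\to\infty$ gives the first inequality. Thus $\int w\,d\nu_\tau$ is non-decreasing. It is finite for almost every $\tau$, and hence for every $\tau$.
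\end{proof}

For a solution $u$, the Bochner formula gives $\Box|\nabla u|^2\geq2|\nabla^2u|^2$. So the two differential inequalities in Lemma \ref{lem:sub} hold for $|\nabla u|^2$. They also hold for $u^2$, for $\cosh\lambda u$, and for $z^q$ whenever $z>0$, $\Box z\geq0$ and $q>1$.

\begin{lem}\label{lem:L1}
If $u$ is a solution and $|\nabla u|^p$ is integrable for some $p>1$, then
\[
\int|\nabla u|\,d\nu_\tau\geq\int|\nabla u|\,d\nu_s\qquad\text{for all }\tau\geq s.
\]
\end{lem}

\begin{proof}
For $\delta>0$, the function $z=\sqrt{\delta+|\nabla u|^2}$ satisfies $\Box z\geq0$. Apply Lemma \ref{lem:sub} to $z^q$ with $1<q\leq p$. Then let $q\to1$ and $\delta\to0$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:center}}

In the next two propositions, $\beta\geq0$ is a measurable function on $M\times(0,\infty)$ such that $\kappa(\tau):=\log\int e^\beta d\nu_\tau$ satisfies \eqref{eq:kappa}.

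\begin{prop}\label{prop:pos}
Let $u$ be a positive solution with $p\log u-\beta\leq o(\tau)$ for some $p\in(1,2]$. Then $\nabla u(\cdot,s)=0$ on $B$.
\end{prop}

\begin{proof}
Put $Y_q(\tau):=\int u^q\,d\nu_\tau$, and normalize $u$ so that $Y_1(s)=1$. Then $Y_1\leq1$ by \eqref{eq:min}. By assumption, $\log Y_p(\tau)\leq\epsilon\tau+C_\epsilon$ for every $\epsilon>0$. Lemma \ref{lem:sub}, applied to $u^p$, shows that $u^{p-2}|\nabla u|^2$ is integrable. Hence so is $|\nabla u|^p\leq u^p+u^{p-2}|\nabla u|^2$.

Let $a:=\int|\nabla u|\,d\nu_s$ and $1<q\leq p$. By Lemma \ref{lem:L1} and the inequalities of Cauchy-Schwarz and Jensen,
\[
a^2\leq\int u^{q-2}|\nabla u|^2d\nu_\tau\int u^{2-q}d\nu_\tau\leq\int u^{q-2}|\nabla u|^2d\nu_\tau .
\]
Lemma \ref{lem:sub} for $u^q$ and H\"older's inequality now yield
\[
(q-1)a^2(T-s)\leq Y_q(T)\leq Y_p(T)^{(q-1)/(p-1)} .
\]
Fix $N>0$, take $q=1+N/T$, and let $T\to\infty$. We get $Na^2\leq1$. Since $N$ is arbitrary, $a=0$.
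\end{proof}

For solutions of arbitrary sign, we look for a time interval on which $|\nabla u|$ is bounded below outside a set of very small measure. On this interval $u$ spreads at least as fast as a Gaussian, which produces the iterated logarithm.

\begin{prop}\label{prop:LIL}
Let $u$ be a solution with $|u|\leq o(\sqrt{\tau\beta}+\omega(\tau))$. Then $\nabla u(\cdot,s)=0$ on $B$.
\end{prop}

\begin{proof}
Suppose that $2a:=\int|\nabla u|\,d\nu_s>0$, and fix $0<\epsilon<\min\{a^2,1/2\}$. Below, $J$ is a large integer, and the constants $C$ do not depend on $J$.

\textit{Step 1: Choice of a time scale.}
On bounded time intervals, $u^2$ and each function $\cosh\lambda u$ are bounded by multiples of $e^\beta$. So they are integrable. Put $G(\tau):=\int|\nabla u|^2d\nu_\tau$. Lemma \ref{lem:sub} for $u^2$ and Jensen's inequality give
\[
2\int_s^\tau G\,dt\leq\int u^2d\nu_\tau\leq\tau\kappa(\tau)+\omega(\tau)^2+C .
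\]
Thus Lemma \ref{lem:sub} applies to $|\nabla u|^2$, and $G$ is non-decreasing. By \eqref{eq:kappa}, there is $\tau\in[2^{2J+1},2^{3J}]$ with $\kappa(\tau)\leq C$. Hence $G(2^{2J})\leq G(\tau/2)\leq C\log J$. Using \eqref{eq:kappa} again, we have
\[
\sum_{j=J}^{2J-1}\left(\frac J{\log J}\left(G(2^{j+1})-G(2^j)\right)+\int_{2^{j+1}}^{2^{j+2}}\kappa\,\frac{d\tau}\tau\right)\leq CJ .
\]
So there are $T=2^j$ with $J\leq j<2J$, and $T'\in[2T,4T]$, such that
\begin{equation}\label{eq:good}
2\int_T^{2T}\!\!\int|\nabla^2u|^2\,d\nu_\tau\,d\tau\leq G(2T)-G(T)\leq\frac{C\log J}J,\qquad\kappa(T')\leq C .
\end{equation}

\textit{Step 2: Upper bound.}
Put $\lambda:=\sqrt{T^{-1}\log J}$. If $J$ is large, the growth condition gives $u^2\leq\epsilon^2T(\beta+\log J)$ at time $T'$. Therefore $\lambda|u|\leq\epsilon(\beta+\log J)$ at that time. By Lemma \ref{lem:sub}, for $\tau\in[T,2T]$,
\begin{equation}\label{eq:upper}
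\int\cosh^2\lambda u\,d\nu_\tau\leq\int\cosh2\lambda u\,d\nu_\tau\leq\int\cosh2\lambda u\,d\nu_{T'}\leq J^{2\epsilon}e^{\kappa(T')}\leq CJ^{2\epsilon}.
\end{equation}

\textit{Step 3: Lower bound.}
Let $\delta(\tau):=\nu_\tau(|\nabla u|<a)$. By Lemma \ref{lem:L1}, the mean of $|\nabla u|$ is at least $2a$. Chebyshev's inequality and \eqref{eq:LSI} give $\delta(\tau)\leq2\tau a^{-2}\int|\nabla^2u|^2d\nu_\tau$. From \eqref{eq:good} we deduce
\[
\int_T^{2T}\sqrt{\delta}\,d\tau\leq CT\sqrt{\frac{\log J}J}.
\]
Put $F(\tau):=\int\cosh\lambda u\,d\nu_\tau\geq1$. By \eqref{eq:upper} and the Cauchy-Schwarz inequality,
\[
\int\Box(\cosh\lambda u)\,d\nu_\tau=\lambda^2\int|\nabla u|^2\cosh\lambda u\,d\nu_\tau\geq a^2\lambda^2\left(F-CJ^\epsilon\sqrt\delta\right).
\]
Thus Lemma \ref{lem:sub} shows that, for $\tau\in[T,2T]$ and large $J$,
\[
F(\tau)\geq1-CJ^{\epsilon-1/2}(\log J)^{3/2}+a^2\lambda^2\int_T^\tau F\,dt\geq\frac12+a^2\lambda^2\int_T^\tau F\,dt .
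\]
Gronwall's inequality gives $F(2T)\geq\frac12e^{a^2\lambda^2T}=\frac12J^{a^2}$. However, $F(2T)\leq CJ^\epsilon$ by \eqref{eq:upper}. Since $\epsilon<a^2$, this is impossible for large $J$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:center}]
Given $(x,s)\in M\times(0,\infty)$, take a test flow starting at time $s$ from a ball around $x$.

For Theorem \ref{thm:main} (1), choose $p\in(1,2]$ with $p\theta<1/2$, and put $\beta=p\theta\fd^2/4\tau$. For (2), put $\beta=\fd^2/16\tau$. In both cases \eqref{eq:kappa} holds by Theorem \ref{thm:conc}. Propositions \ref{prop:pos} and \ref{prop:LIL} give $\nabla u(x,s)=0$. Hence $\nabla u\equiv0$ and $\partial_\tau u=-\Delta u=0$, so $u$ is constant.

For Theorem \ref{thm:center}, replace $\fd$ by $\fr$, require only $p\theta<1$, and use \eqref{eq:gauss} instead of Theorem \ref{thm:conc}.
\end{proof}

\section{Sharpness}

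This section contains the examples of Theorem \ref{thm:sharp}.

\subsection{Positive solutions}

\begin{proof}[Proof of Theorem \ref{thm:sharp} (1)]
The cigar metric $g_0=dr^2+\tanh^2r\,d\vartheta^2$ satisfies $\ric=\nabla^2f$ for $f=2\log\cosh r$. If $\Phi_\tau$ is the flow of $\nabla f$, then $g(\tau)=\Phi_\tau^*g_0$ is a backward Ricci flow. For a radial function $\phi$,
\[
\Box\left(e^\tau\phi\circ\Phi_\tau\right)=e^\tau\left(\phi''+2\coth(2r)\phi'+\phi\right)\circ\Phi_\tau .
\]
The right hand side vanishes for the Legendre function
\[
\phi(r)=P_{-1/2}(\cosh2r)=\frac1\pi\int_0^\pi(\cosh2r+\sinh2r\cos t)^{-1/2}\,dt>0 .
\]
We have $\phi(0)=1$, and $\phi$ is decreasing because $(\phi'\sinh2r)'=-\phi\sinh2r$. Take $u=e^\tau\phi\circ\Phi_\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} (2)]
On $\mathbb R$, let $g(\tau)=(1+\tau)^{-2\Lambda}dx^2$ and $x_0=0$. Then $h\leq0=\ric$ and $H=-\Lambda/(1+\tau)$. Put
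\[
\alpha(\tau):=\int_0^\tau(1+t)^{2\Lambda}dt,\qquad\widetilde\alpha(\tau):=\frac{\sqrt\tau}2\int_0^\tau\frac{(1+t)^{2\Lambda}}{\sqrt t}\,dt .
\]
The function $u=e^{x-\alpha}$ is a solution. The Cauchy-Schwarz inequality gives $\ell\geq x^2/4\widetilde\alpha-\Lambda$, and so
\[
\log u-\theta\,\frac{\fd^2}{4\tau}\leq\frac{\widetilde\alpha}\theta-\alpha+\theta\Lambda .
\]
As $\tau\to\infty$, we have $\widetilde\alpha/\alpha\to(2\Lambda+1)/(4\Lambda+1)$. This limit is less than $\theta$ if $\Lambda$ is large. The right hand side is then bounded above.
\end{proof}

\subsection{Iterated logarithm}

We slow down the King-Rosenau solution \cite{Ki}, \cite{R}. Let $D:[0,\infty)\to[1,\infty)$ be smooth with $0\leq D'\leq2$. On $\mathbb R\times(\mathbb R/2\pi\mathbb Z)$, put
\[
g_D(\tau):=w\,(dr^2+d\vartheta^2),\qquad w:=\frac{\sinh2D(\tau)}{\cosh2D(\tau)+\cosh2r}.
\]
This metric extends smoothly to $S^2$. A computation gives
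\[
-\partial_r^2\log w=\frac{4(1+\cosh2D\cosh2r)}{(\cosh2D+\cosh2r)^2},\qquad\partial_\tau w=-\frac{D'}2\,\partial_r^2\log w .
\]
Hence $\ric>0$ and $h=(D'/2)\ric$, so that $0\leq h\leq\ric$. We have $w^{-1}\leq3$ for $|r|\leq D$. Since $w\leq\min\{1,e^{2D-2|r|}\}$, every point is within distance $D+1$ of the equator $\{r=0\}$.

The next lemma is in the spirit of Petrovskii's criterion \cite{Pe}. Its barrier is a mixture of exponential solutions, as in \cite{RS}.

\begin{lem}\label{lem:example}
Let $0=T_0<T_1<\cdots$ with $T_j\geq2^j$ for $j\geq1$, and put $A_j:=\sqrt{\log(j+2)}$. Suppose that $D(T_{j-1})\geq10A_j\sqrt{T_j}$ for all $j\geq1$. Then $g_D$ admits a non-constant solution with $|u|\leq4D$.
\end{lem}

\begin{proof}
Let $u_T$ solve $\Box u_T=0$ on $S^2\times[0,T]$ with
\[
u_T(\cdot,T)=\max\{-D(T),\min\{r,D(T)\}\}.
\]
It is odd in $r$, and non-negative for $r\geq0$. By \eqref{eq:grad} and approximation, it is $\sqrt3$-Lipschitz on each time slice. Hence $|u_T|\leq\sqrt3(D+1)\leq4D$. By interior estimates, a subsequence converges as $T\to\infty$ to a solution $u$ with $|u|\leq4D$, which vanishes on the equator.

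Put $\lambda_j:=A_j/\sqrt{T_j}\leq1$ and
\[
\psi(r,\tau):=\sum_{j\geq1}e^{-2A_j^2-3\lambda_j^2\tau}\,\frac{\sinh\lambda_jr}{\lambda_j}.
\]
Since $e^{-2A_j^2}=(j+2)^{-2}$, the series converges locally smoothly. On $\{0\leq r\leq D\}$,
\[
\Box(r-\psi)=\left(3-w^{-1}\right)\partial_r^2\psi\geq0 .
\]
If $\tau\in[T_{j-1},T_j]$ and $r=D(\tau)$, then $\lambda_j^2\tau\leq A_j^2$ and $\lambda_jr\geq10A_j^2\geq10$. As $\sinh t\geq te^{t/2}$ for $t\geq10$, the $j$-th term of $\psi$ is at least $r$ there.

Thus $r-\psi\leq u_T$ on the three boundary pieces $r=0$, $r=D(\tau)$ and $\tau=T$. The maximum principle gives $u_T\geq r-\psi$ for $0\leq r\leq D$, and the same holds for $u$. Since $\psi(1,\tau)\to0$ as $\tau\to\infty$, the solution $u$ is not identically zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} (3)]
Take $T_j=2^j$ for $j\geq1$, and $D(\tau)=C\omega(\tau+\tau_0)$. If $C$ is large, the lower bounds in Lemma \ref{lem:example} hold for every $\tau_0\geq1$. Then choose $\tau_0$ so large that $D'\leq2$.
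\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} (4)]
Let $T_1$ be large, and put $T_{j+1}:=T_j^{3/2}$ and $D_j:=10A_j\sqrt{T_j}$ for $j\geq1$. Then $D_{j+1}\leq T_j/2$. So we can choose $D$ as above with $D=D_j$ on $[T_{j-1},T_j/2]$. Let $u$ be given by Lemma \ref{lem:example}.

Put $I_j:=[T_j/4,T_j/4+1]\subset[T_{j-1},T_j/2]$. Choose a smooth function $b:[0,\infty)\to(0,1]$ with $b'\leq2$, equal to $1$ outside $\bigcup I_j$, such that
\[
\int_{I_j}\frac{-\log b}{2\sqrt t}\,dt\geq T_{j+1}^4 .
\]
This is possible because $b$ may drop to an arbitrarily small value, stay there for time $1/8$, and return to $1$ within time $3/4$. With $g_{S^2}$ the unit round metric, $g_D+b\,g_{S^2}$ is a backward super Ricci flow on $S^2\times S^2$, and $H\geq(\log b)'$. The pull-back of $u$ is a non-constant solution on it.

For $\tau\in I_j$, we have $u^2\leq CT_j\log(j+2)$, while $\omega(\tau)^2\geq jT_j/C$. For $\tau$ between $I_j$ and $I_{j+1}$,
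\[
L\geq\int_0^\tau\sqrt t\,(\log b)'\,dt=\int_0^\tau\frac{-\log b}{2\sqrt t}\,dt\geq\tau^4 .
\]
So $\fd\geq\tau^2$ at these times, while $|u|\leq4D\leq C(1+\tau)$. Hence $|u|\leq o(\fd+\omega(\tau))$.
\end{proof}

\section{Comparisons with other Liouville theorems}

\subsection{Kunikawa-Sakurai Liouville theorem}

Theorem \ref{thm:KS} is deduced in \cite{KS1} from a local gradient estimate, whose cut-off function is built from $\fd$. There (a) provides minimizing curves, (b) gives $\Box\fd^2\leq2n$, and (c) and (d) give $|\nabla\fd|^2\leq3$. Theorem \ref{thm:conc} takes the place of these two pointwise bounds. It uses reduced distance only through Lemma \ref{lem:HJ}, which is why (a), (b) and (c) disappear. We do not obtain the local gradient estimate of \cite{KS1} under our weaker assumption.

\subsection{Positive solutions}

For static metrics, Mosconi's condition on a single time slice \cite{Mo} is weaker than $\log u\leq o(d+\tau)$. His theorem does not extend to Ricci flow, even with bounded positive curvature: the solution in Theorem \ref{thm:sharp} (1) is bounded on every time slice. Proposition \ref{prop:pos} is an $L^p$-version of the entropy argument of \cite{GPT}. Theorem \ref{thm:conc} lets us verify its hypotheses from a pointwise bound in terms of $\fd$.

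\subsection{Discussion}

We leave three points open. The example in Theorem \ref{thm:sharp} (3) is not a Ricci flow, so we do not claim that $\omega$ is optimal in Corollary \ref{cor:RF}. Theorem \ref{thm:sharp} (4) shows that Theorem \ref{thm:main} (2) needs some hypothesis besides $\ric\geq h$, but not that \eqref{eq:H} is the weakest one. Finally, we have not decided the endpoint $\theta=1/2$.

\begin{thebibliography}{99}

\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, \textit{Analysis and Geometry of Markov Diffusion Operators}, Grundlehren Math. Wiss. 348, Springer, 2014.

\bibitem{B} R. H. Bamler, \textit{Entropy and heat kernel bounds on a Ricci flow background}, arXiv:2008.07093.

\bibitem{C} B.-L. Chen, \textit{Strong uniqueness of the Ricci flow}, J. Differential Geom. 82 (2009), 363--382.

\bibitem{Ch} L.-J. Cheng, \textit{Diffusion semigroup on manifolds with time-dependent metrics}, Forum Math. 29 (2017); arXiv:1211.3621.

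\bibitem{G} A. Grigor'yan, \textit{Integral maximum principle and its applications}, Proc. Roy. Soc. Edinburgh Sect. A 124 (1994), 353--362.

\bibitem{GPT} H. Guo, R. Philipowski and A. Thalmaier, \textit{An entropy formula for the heat equation on manifolds with time-dependent metric, application to ancient solutions}, Potential Anal. 42 (2015), 483--497.

\bibitem{HN} H.-J. Hein and A. Naber, \textit{New logarithmic Sobolev inequalities and an $\epsilon$-regularity theorem for the Ricci flow}, Comm. Pure Appl. Math. 67 (2014), 1543--1561.

\bibitem{Ki} J. R. King, \textit{Exact polynomial solutions to some nonlinear diffusion equations}, Phys. D 64 (1993), 35--65.

\bibitem{KS1} K. Kunikawa and Y. Sakurai, \textit{Liouville theorem for heat equation along ancient super Ricci flow via reduced geometry}, arXiv:2005.04882.

\bibitem{KS2} K. Kunikawa and Y. Sakurai, \textit{Liouville theorems for harmonic map heat flow along ancient super Ricci flow via reduced geometry}, arXiv:2104.05191.

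\bibitem{KP} K. Kuwada and R. Philipowski, \textit{Non-explosion of diffusion processes on manifolds with time-dependent metric}, Math. Z. 268 (2011), 979--991.

\bibitem{MT} R. J. McCann and P. M. Topping, \textit{Ricci flow, entropy and optimal transportation}, Amer. J. Math. 132 (2010), 711--730.

\bibitem{Mo} S. Mosconi, \textit{Liouville theorems for ancient caloric functions via optimal growth conditions}, Proc. Amer. Math. Soc. 149 (2021); arXiv:1910.10787.

\bibitem{P} G. Perelman, \textit{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem{Pe} I. Petrowsky, \textit{Zur ersten Randwertaufgabe der W\"armeleitungsgleichung}, Compositio Math. 1 (1935), 383--419.

\bibitem{RS} H. Robbins and D. Siegmund, \textit{Boundary crossing probabilities for the Wiener process and sample sums}, Ann. Math. Statist. 41 (1970), 1410--1429.

\bibitem{R} P. Rosenau, \textit{Fast and superfast diffusion processes}, Phys. Rev. Lett. 74 (1995), 1056--1059.

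\bibitem{SZ} P. Souplet and Q. S. Zhang, \textit{Sharp gradient estimate and Yau's Liouville theorem for the heat equation on noncompact manifolds}, Bull. London Math. Soc. 38 (2006), 1045--1053.

\bibitem{Z} Q. S. Zhang, \textit{Bounds on volume growth of geodesic balls under Ricci flow}, Math. Res. Lett. 19 (2012), 245--253.

\end{thebibliography}

\end{document}
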